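\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Roman{assumption}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Pd}{\mathfrak{P}_d}
\newcommand{\nb}{\overline{\nu}^{(N)}}
\newcommand{\Sbar}{\overline{S}^{(N)}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the hydrodynamic limit\\
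of a randomized load balancing network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the supermarket model, each job arriving to $N$ parallel queues joins the
shortest of $d$ queues sampled at random. For renewal arrivals and general
service times, Aghajani and Ramanan proved that the scaled measure-valued
state converges, as $N\to\infty$, to the unique solution of a countable system
of deterministic equations. We give a short, self-contained proof. Routing is
realized by rejection sampling, which exhibits each sample path of the network
as the law of a single queue with a perturbed input. One stability estimate
for this queue then gives both existence of the solution and convergence to
it. No tightness estimates, martingale decompositions or transport equations
are used. The service distribution need only have a density, and the arrivals
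need only satisfy a law of large numbers.
\end{abstract}

\section{Introduction}

\subsection{Background and Discussion of Results}

A dispatcher in a large service system can balance load well while inspecting
only a few servers per job. The standard model of this is the supermarket, or
SQ($d$), model. There are $N$ servers, each working at unit rate on its own
unbounded queue in first-come first-serve (FCFS) order, and jobs arrive at
rate $\lambda N$. A job draws $d$ queues uniformly with replacement and joins
a shortest one among them, breaking ties uniformly.

For Poisson arrivals and exponential service times, the fractions of queues of
each length converge to the solution of a system of ordinary differential
equations \cite{VDK,Mit,Gra}. For other service distributions one must also
record how long each job has been in service. Aghajani and Ramanan \cite{AR}
did so by means of a sequence of measures, and showed for renewal arrivals
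that this sequence converges to the unique solution of what they call the
hydrodynamic equations. Their proof computes the compensators of the routing
and departure processes, establishes tightness of several measure-valued
processes with the help of estimates from \cite{KR}, and identifies the limit
points through a measure-valued transport equation. We know of no other proof
in this generality.

The closest other work is that of Bramson, Lu and Prabhakar
\cite{BLP10,BLP12}, who describe a typical queue by a \emph{cavity process}, a
single queue whose arrival rate is governed by its own law. They, and later
Fittipaldi, Jonckheere and L\'opez \cite{FJL}, obtain asymptotic independence
over finite time intervals for general service times by tracing which queues
can have influenced a given one. These works assume Poisson arrivals.

This article gives a short proof of the full theorem of \cite{AR}, under
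weaker hypotheses (Theorem \ref{thm:conv}). We study one queue that receives
marked offers of jobs and accepts those whose marks lie below a threshold set
by an environment. When the offers are Poisson, a small perturbation of the
data can change a decision only if a mark lies near its threshold. This gives
the main estimate, Lemma \ref{lem:stab}. It yields a self-consistent
environment by Picard iteration, and the hydrodynamic equations follow by
counting jobs. We then implement SQ($d$) routing by rejection sampling. Each
trial succeeds with probability exactly $1/d$, whatever the state, so the
offers made to a typical queue are asymptotically Poisson even if the arrivals
are not. Lemma \ref{lem:stab} and Gronwall's inequality, applied to a queue
picked at random from one fixed realization of the network, give convergence.
Uniqueness is a direct estimate in total variation.

Several ingredients are borrowed. The state representation and the equations
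are those of \cite{AR}, and the limiting queue is the cavity process. Its
construction as a fixed point is the usual one for McKean--Vlasov processes
\cite{Szn}. Thinned Poisson measures are used for the supermarket model with
exponential service in, for example, \cite{BMW}, and rejection sampling is due
to von Neumann \cite{vN}. The idea of viewing a particle system as a nonlinear
process driven by the empirical law of its inputs is Tanaka's \cite{Tan}; it
is developed in \cite{CDFM} for differential equations with additive noise.
What is added here is a way to apply that idea to a system that has a common
non-Poisson arrival stream and depends discontinuously on its inputs. No
result of these papers is used in the proofs.

Section \ref{sec:main} states the results. Section \ref{sec:analysis} proves
uniqueness and existence for the hydrodynamic equations, Section
\ref{sec:dyn} constructs the network, and Section \ref{sec:conv} proves
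convergence.

\subsection{Common Notation}

We write $\la f,\mu\ra=\int f\,d\mu$, and $|\mu|$ for the total variation norm
of a finite signed measure. Spaces of finite measures carry the weak topology,
and $d_P$ is the Prohorov metric. Let
$\Pd(x,y)\doteq\sum_{m=0}^{d-1}x^my^{d-1-m}$, so that
$(x-y)\Pd(x,y)=x^d-y^d$. On $[0,1]^2$,
\begin{equation}\label{poly}
0\le\Pd\le d,\qquad
|\Pd(x,y)-\Pd(x',y')|\le d^2\max(|x-x'|,|y-y'|).
\end{equation}

Besides elementary facts, we use two textbook results. \emph{Skorokhod's
representation theorem} \cite[Theorem 6.7]{Bil} says that weakly convergent
probability measures on a separable metric space, together with their limit,
are the laws of almost surely convergent random elements and their limit.
\emph{Mecke's formula} \cite[Theorem 4.1]{LP} says that a Poisson process
$\Pi$ with $\sigma$-finite intensity $m$ satisfies
$\EE\int F(z,\Pi)\,\Pi(dz)=\int\EE F(z,\Pi+\delta_z)\,m(dz)$ for measurable
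$F\ge0$.

\section{Main Results}\label{sec:main}

\subsection{Basic Assumptions}

Fix $d\ge1$ and $\lambda>0$. Jobs arrive to the $N$-server network at times
$0<\gamma^{(N)}_1<\gamma^{(N)}_2<\cdots$ that tend to infinity, and
$E^{(N)}(t)$ counts the arrivals in $[0,t]$.

\begin{assumption}\label{as:E}
For each $t\ge0$, $E^{(N)}(t)/N\to\lambda t$ in probability.
\end{assumption}

\begin{assumption}\label{as:G}
The service time distribution $G$ has a density $g$.
\end{assumption}

Let $\Gb\doteq1-G$ and $L\doteq\sup\{x:G(x)<1\}$, and let $h\doteq g/\Gb$ be
the hazard rate on $[0,L)$. We set $g=h=0$ on $[L,\infty)$. For $a\in[0,L)$,
let $G_a$ be the law $G$ conditioned on $(a,\infty)$; it has density
$g(y)\one_{\{y>a\}}/\Gb(a)$.

\subsection{State Representation}

Let $X^{(N),i}(t)$ be the number of jobs at queue $i$, including the one in
service. Let $A^{(N),i}(t)$ be the age of that job, meaning the time it has
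spent in service, with $A^{(N),i}(t)=0$ if the queue is empty. These processes
are right-continuous. The scaled state $\nb=(\nb_\ell)_{\ell\ge1}$ is given by
\[
\nb_\ell(t)\doteq\frac1N\sum_{i=1}^N
\one_{\{X^{(N),i}(t)\ge\ell\}}\,\delta_{A^{(N),i}(t)},
\qquad \Sbar_\ell(t)\doteq\la\one,\nb_\ell(t)\ra .
\]
It lies in the space $\bS$ of sequences $\mu_1\ge\mu_2\ge\cdots$ of
sub-probability measures on $[0,L)$. The metric
$d_{\bS}(\mu,\mu')\doteq\sup_\ell d_P(\mu_\ell,\mu'_\ell)/\ell$ induces weak
convergence of every coordinate.

\subsection{Hydrodynamic Equations}

\begin{definition}[\cite{AR}]
Given a continuous path $\nu:[0,\infty)\to\bS$, put
$S_\ell(t)\doteq\la\one,\nu_\ell(t)\ra$,
$D_\ell(t)\doteq\int_0^t\la h,\nu_\ell(s)\ra\,ds$ and
\begin{equation}\label{eta}
\eta_1\doteq\lambda(1-S_1^d)\,\delta_0,\qquad
\eta_\ell\doteq\lambda\Pd(S_{\ell-1},S_\ell)(\nu_{\ell-1}-\nu_\ell),
\quad\ell\ge2.
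\end{equation}
The path solves the \emph{hydrodynamic equations} associated with
$(\lambda,\nu(0))$ if, for all $t\ge0$, $\ell\ge1$ and bounded continuous $f$
on $[0,\infty)$, we have $D_1(t)<\infty$ and
\begin{align}
S_\ell(t)-S_\ell(0)
&=\int_0^t\la\one,\eta_\ell(s)\ra\,ds-D_\ell(t)+D_{\ell+1}(t),
\label{balance}\\
\la f,\nu_\ell(t)\ra
&=\Big\la\frac{(f\Gb)(\cdot+t)}{\Gb},\nu_\ell(0)\Big\ra
+\int_0^t(f\Gb)(t-s)\,dD_{\ell+1}(s)\notag\\
&\qquad+\int_0^t\Big\la\frac{(f\Gb)(\cdot+t-s)}{\Gb},\eta_\ell(s)\Big\ra\,ds.
\label{hydro}
\end{align}
\end{definition}

\begin{theorem}\label{thm:uniq}
Under Assumption \ref{as:G}, two solutions of the hydrodynamic equations with
the same $\lambda$ and the same initial value $\nu(0)\in\bS$ coincide.
\end{theorem}

The three terms in \eqref{hydro} correspond to the three ways in which a job
can come to be in service at a queue of length at least $\ell$. It may be so
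at time $0$, it may replace a departing job, or an arrival may raise the
length to $\ell$. The proof of Proposition \ref{prop:exist} follows this
description literally.

\subsection{Convergence Result}

\begin{assumption}\label{as:I}\leavevmode
\begin{enumerate}
\item[(a)] The initial queue lengths are finite. Given the initial lengths and
ages, the service times are independent, with law $G_a$ for a job initially in
service at age $a$ and law $G$ for every other job. The arrival process and
the random choices used in routing are independent of each other and of all
these variables.
\item[(b)] $\nb(0)\to\nu(0)$ in probability, where $\nu(0)\in\bS$ is
deterministic.
\item[(c)] $\la\one,\nu_\ell(0)\ra\to0$ as $\ell\to\infty$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:conv}
Under Assumptions \ref{as:E}--\ref{as:I}, the hydrodynamic equations
associated with $(\lambda,\nu(0))$ have exactly one solution $\nu$, and for
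every $T<\infty$,
\[
\sup_{t\le T}d_{\bS}\big(\nb(t),\nu(t)\big)\to0\quad\text{in probability.}
\]
In particular, $\nb$ converges in distribution to $\nu$ in the Skorokhod space
$\mathbb{D}_{\bS}[0,\infty)$.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{AR} (Theorem 2.6 of the arXiv
version). There $E^{(N)}(t)=\widetilde E(Nt)$ for a delayed renewal process
$\widetilde E$ of rate $\lambda$ whose delay and interarrival times have
densities, so Assumption \ref{as:E} holds by the law of large numbers.
Assumptions \ref{as:G} and \ref{as:I}(a),(b) are among the hypotheses of
\cite{AR}. So is $\limsup_N\EE\sum_\ell\Sbar_\ell(0)<\infty$, which gives
\ref{as:I}(c) by Fatou's lemma. The further conditions imposed there on $G$
(finite mean, locally bounded density, and regularity of $h$ near $L$) are not
needed.
\end{remark}

\begin{corollary}\label{cor:chaos}
Suppose in addition that the pairs $(X^{(N),i}(0),A^{(N),i}(0))$,
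$1\le i\le N$, are exchangeable. Then for $t\ge0$ and
$\ell_1,\dots,\ell_k\ge1$,
\[
\lim_{N\to\infty}
\PP\{X^{(N),1}(t)\ge\ell_1,\dots,X^{(N),k}(t)\ge\ell_k\}
=\prod_{m=1}^kS_{\ell_m}(t).
\]
\end{corollary}

\section{Analysis of the Hydrodynamic Equations}\label{sec:analysis}

We prove uniqueness in Section \ref{sec:uniq}. Section \ref{sec:single}
contains the stability estimate, which is used in Section \ref{sec:exist} to
construct the solution.

\subsection{Proof of Uniqueness}\label{sec:uniq}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
For a solution $\nu$, set $\kappa_\ell(t)\doteq\la h,\nu_\ell(t)\ra$. Then
$0\le\kappa_\ell\le\kappa_1$, and $\kappa_1$ is locally integrable. Let
$\Delta$ denote the difference between corresponding quantities for two
solutions. Both sides of \eqref{hydro} are integrals of $f$ against finite
measures, so \eqref{hydro} holds for all Borel $f$ that are bounded or
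nonnegative. Taking the supremum over $|f|\le1$, and then taking $f=h$, we get
for almost every $t$
\begin{align}
|\Delta\nu_\ell(t)|&\le
\int_0^t\big(|\Delta\kappa_{\ell+1}(s)|+|\Delta\eta_\ell(s)|\big)\,ds,
\label{u1}\\
|\Delta\kappa_\ell(t)|&\le
\int_0^tg(t-s)|\Delta\kappa_{\ell+1}(s)|\,ds
+\int_0^t\Big|\Big\la\frac{g(\cdot+t-s)}{\Gb},
\Delta\eta_\ell(s)\Big\ra\Big|\,ds.\label{u2}
\end{align}
Let $C\doteq2\lambda(d+d^2)$, and choose $K>3C$ so large that
$\int_0^\infty e^{-Kt}g(t)\,dt\le\frac12$. Fix $T$, and for
$H=\nu,\kappa,\eta$ define the finite numbers
\[
M_H\doteq\sup_{\ell\ge1}\int_0^Te^{-Kt}|\Delta H_\ell(t)|\,dt .
\]
By \eqref{poly} and \eqref{eta},
$|\Delta\eta_\ell|\le\frac C2(|\Delta\nu_{\ell-1}|+|\Delta\nu_\ell|)$, where
$\Delta\nu_0\doteq0$. Thus $M_\eta\le CM_\nu$. Multiply \eqref{u1} and
\eqref{u2} by $e^{-Kt}$ and integrate over $[0,T]$. Since
$\int_s^\infty g(y+t-s)\,dt=\Gb(y)$, Tonelli's theorem gives
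\[
M_\nu\le(M_\kappa+M_\eta)/K,\qquad M_\kappa\le\tfrac12M_\kappa+M_\eta .
\]
Hence $M_\nu\le3CM_\nu/K$, and so $M_\nu=0$. The solutions agree at almost
every time, and therefore at every time by continuity.
\end{proof}

\subsection{A Single Queue in a Given Environment}\label{sec:single}

An \emph{input} is a sequence
$w=(x,a,(v_j)_{j\ge1},(t_k,u_k)_{k\ge1})$ consisting of
\begin{itemize}
\item an initial length $x\in\{0,1,\dots\}$ and age $a\in[0,L)$, with $a=0$ if
$x=0$;
\item service times $v_j\in(0,L)$, with $v_1>a$;
\item \emph{offers} at times $0<t_1\le t_2\le\cdots\to\infty$, with marks
$u_k\in[0,d]$.
\end{itemize}
List the coordinates of $w$ as $w_1,w_2,\dots$. The set $\bW$ of inputs is
separable under the metric
$\rho(w,w')\doteq\sum_n2^{-n}(1\wedge|w_n-w'_n|)$ of coordinatewise
convergence.

An \emph{environment} is a sequence $S=(S_\ell)_{\ell\ge1}$ of c\`adl\`ag
functions from $[0,\infty)$ to $[0,1]$. We always put $S_0\equiv1$, and write
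$\|S-S'\|_t\doteq\sup_{s\le t}\sup_\ell|S_\ell(s)-S'_\ell(s)|$. We call $S$
\emph{continuous} if $\sup_\ell|S_\ell(s)-S_\ell(t)|\to0$ whenever $s\to t$.

The \emph{queue driven by $(w,S)$} is the FCFS queue that starts with length
$x$ and age $a$, whose $j$th job has total service time $v_j$, and which
admits a new job at offer $k$ if and only if
\begin{equation}\label{accept}
u_k\le p_k\doteq\Pd\big(S_\ell(t_k-),S_{\ell+1}(t_k-)\big),
\quad\text{where }\ell=X(t_k-).
\end{equation}
Here $X$ is the queue length. Explicitly, let $r_j$ be the arrival time of job
$j$, with $r_j=-a$ for $j\le x$ and $r_j=\infty$ if the job never arrives. It
enters service at $\alpha_j$ and departs at $\beta_j$, where
\begin{equation}\label{rec}
\beta_0\doteq-a,\qquad\alpha_j=r_j\vee\beta_{j-1},\qquad
\beta_j=\alpha_j+v_j .
\end{equation}
Then $X(t)=\#\{j\ge1:r_j\le t<\beta_j\}$. The age $A(t)$ equals $t-\alpha_j$
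on $[\alpha_j,\beta_j)$, and $0$ when $X(t)=0$. These rules determine the
queue offer by offer, measurably in $w$.

Let $Q_{x,a}$ be the law of the input with the given $(x,a)$ and the following
independent components: $v_1\sim G_a$, $v_j\sim G$ for $j\ge2$, a Poisson
process $(t_k)$ of rate $\lambda d$, and marks $u_k$ uniform on $[0,d]$. Thus
the offers form a Poisson process on $(0,\infty)\times[0,d]$ with intensity
$\lambda\,dt\,du$. By Assumption \ref{as:I}(c), there is a unique probability
law $\mu$ for $(x,a)$ with $\mu\{x\ge\ell,\ a\in\cdot\}=\nu_\ell(0)$ for all
$\ell\ge1$. Define
\[
Q\doteq\int Q_{x,a}\,\mu(dx,da).
\]
For a fixed environment, $\alpha_j$ is a function of the coordinates other
than $v_j$, and under $Q$ the conditional law of $v_j$ given those coordinates
has a density. Consequently, for every $t\ge0$, $Q$-almost surely,
\begin{equation}\label{distinct}
\text{$t$, the offer times, and the finite $\beta_j$, $j\ge1$, are all
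distinct.}
\end{equation}

\begin{lemma}\label{lem:stab}
Let $W^n$ and $W$ be random inputs such that $W$ has law $Q$ and $W^n\to W$
almost surely. Let $S^n$ and $S$ be deterministic environments, with $S$
continuous, and put $\epsilon(t)\doteq\limsup_n\|S^n-S\|_t$. Let $(X^n,A^n)$
and $(X,A)$ be driven by $(W^n,S^n)$ and $(W,S)$, respectively. Then, for
deterministic times $s_n\to t$,
\begin{equation}\label{stab}
\PP\big\{(X^n(s_n),A^n(s_n))\not\to(X(t),A(t))\big\}
\le2\lambda d^2\int_0^t\epsilon(s)\,ds .
\end{equation}
In particular,
\begin{equation}\label{stab2}
\limsup_n\,\sup_\ell\big|\PP\{X^n(s_n)\ge\ell\}-\PP\{X(t)\ge\ell\}\big|
\le2\lambda d^2\int_0^t\epsilon(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The function $\epsilon$ is bounded and nondecreasing. Let $\mathcal B$ be the
event that $|u_k-p_k|\le d^2\epsilon(t_k+)$ for some offer of $W$ with
$t_k\le t$. The mark $u_k$ is uniform on $[0,d]$ and independent of
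$(t_k,p_k)$, so
\[
\PP(\mathcal B)\le\EE\sum_{k:\,t_k\le t}2d\,\epsilon(t_k+)
=2\lambda d^2\int_0^t\epsilon(s)\,ds .
\]
Fix an outcome outside $\mathcal B$ for which $W^n\to W$ and \eqref{distinct}
holds. Let $m$ be the number of offers of $W$ in $[0,t]$, and put
$t_0=t_0^n=0$. We show by induction on $k\le m$ that, for all large $n$, the
two queues make the same decision on offer $k$.

Suppose this is true of the offers before $k$, where $k\le m+1$, and let $J$
be $x$ plus the number of those offers that are accepted. Since $x^n=x$ for
large $n$, \eqref{rec} shows that
\begin{equation}\label{times}
(\alpha^n_j,\beta^n_j)\to(\alpha_j,\beta_j),\qquad1\le j\le J.
\end{equation}
By \eqref{distinct}, for large $n$ we therefore have $t^n_{k-1}<t^n_k$ and
\[
X^n(t^n_k-)=\#\{1\le j\le J:\beta^n_j\ge t^n_k\}
=\#\{1\le j\le J:\beta_j\ge t_k\}=X(t_k-).
\]
Now \eqref{poly} and the continuity of $S$ give
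$\limsup_n|p^n_k-p_k|\le d^2\epsilon(t_k+)$. If $k\le m$, this bound is
strictly less than $|u_k-p_k|$. As $u^n_k\to u_k$, the decisions on offer $k$
eventually agree, which completes the induction.

Finally, use \eqref{times} with $k=m+1$. For large $n$ we have
$t^n_m\le s_n<t^n_{m+1}$, so the jobs present in the $n$th queue at time $s_n$
are those $j\le J$ with $\beta^n_j>s_n$. By \eqref{distinct}, they are
eventually the jobs present in the limit queue at time $t$. Hence
$X^n(s_n)=X(t)$ eventually. If $X(t)=0$ both ages are then zero. Otherwise the
same job $j$ is in service in both queues, and
$A^n(s_n)=s_n-\alpha^n_j\to A(t)$. This proves \eqref{stab}. The left side of
\eqref{stab2} is at most $\limsup_n\PP\{X^n(s_n)\ne X(t)\}$, so \eqref{stab2}
follows by Fatou's lemma.
\end{proof}

\subsection{Construction of the Solution}\label{sec:exist}

Let $W$ have law $Q$. For a continuous environment $S$, put
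$\Phi(S)_\ell(t)\doteq\PP\{X(t)\ge\ell\}$, where $X$ is driven by $(W,S)$.
Apply \eqref{stab2} with $W^n=W$. The choice $S^n=S$ shows that $\Phi(S)$ is a
continuous environment. The choice $S^n=S'$, $s_n=t$ shows that
\[
\|\Phi(S')-\Phi(S)\|_t\le2\lambda d^2\int_0^t\|S'-S\|_s\,ds .
\]
Hence $\|\Phi^{n+1}(0)-\Phi^n(0)\|_t\le(2\lambda d^2t)^n/n!$, and the iterates
converge to a continuous environment $S$ with $\Phi(S)=S$. From now on $S$
denotes this fixed point, $(X,A)$ is driven by $(W,S)$, and
\begin{equation}\label{defnu}
\nu_\ell(t)\doteq\PP\{X(t)\ge\ell,\ A(t)\in\cdot\}.
\end{equation}
This $\bS$-valued path has the prescribed initial value, and
$\la\one,\nu_\ell(t)\ra=S_\ell(t)$. It is continuous by \eqref{stab} with
$W^n=W$ and $S^n=S$.

\begin{proposition}\label{prop:exist}
The path \eqref{defnu} solves the hydrodynamic equations.
\end{proposition}

\begin{proof}
Fix $\ell\ge1$. Call a job \emph{counted} at time $t\ge0$ if it is in service
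and $X(t)\ge\ell$. Let $\tau_j\in[0,\infty]$ be the first time at which job
$j$ would be counted if $v_j$ were replaced by $\infty$. This replacement
changes nothing before $\beta_j$, and the queue cannot shrink during a
service. So job $j$ is counted exactly on the possibly empty interval
$[\tau_j,\beta_j)$. Define the measure
\[
\Lambda\doteq\sum_{j\ge1}
\PP\{\tau_j<\beta_j,\ (\tau_j,\tau_j-\alpha_j)\in\cdot\}
\quad\text{on }[0,\infty)\times[0,L),
\]
which records the times and ages at which jobs start to be counted.

The pair $(\alpha_j,\tau_j)$ is a function of the coordinates other than
$v_j$. Given those coordinates and the event
$\{\tau_j<\beta_j\}=\{\tau_j<\infty,\ v_j>\tau_j-\alpha_j\}$, the law of $v_j$
is therefore $G_{\tau_j-\alpha_j}$. (For $j=1$, note that
$\tau_1-\alpha_1\ge a$.) Summing over $j$ gives, for Borel $f\ge0$,
\begin{equation}\label{rep}
\la f,\nu_\ell(t)\ra
=\int_{\{s\le t\}}\frac{(f\Gb)(y+t-s)}{\Gb(y)}\,\Lambda(ds,dy).
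\end{equation}
In the same way, the expected number of departures in $[0,t]$ from a length of
at least $\ell$ is
\begin{equation}\label{dep}
\sum_{j\ge1}\PP\{\tau_j<\beta_j\le t\}
=\int_{\{s\le t\}}\int_s^t\frac{g(y+z-s)}{\Gb(y)}\,dz\,\Lambda(ds,dy)
=D_\ell(t),
\end{equation}
where the last step uses Tonelli's theorem and \eqref{rep} with $f=h$. Since
$\beta_j\ge v_2+\dots+v_j$, it follows that
$D_1(t)\le e^t\sum_{n\ge0}(\EE e^{-v_2})^n<\infty$.

Next consider the arrivals that find length $\ell-1$. Adding an offer at time
$s$ does not change $(X(s-),A(s-))$, which equals $(X(s),A(s))$ for all but
countably many $s$. So Mecke's formula, applied conditionally on
$(x,a,(v_j))$, gives for Borel $\varphi\ge0$
\begin{align}
&\EE\sum_k\varphi(t_k,A(t_k-))\one_{\{X(t_k-)=\ell-1,\ u_k\le p_k\}}\notag\\
&\quad=\int_0^\infty\lambda\Pd(S_{\ell-1}(s),S_\ell(s))\,
\EE\big[\varphi(s,A(s))\one_{\{X(s)=\ell-1\}}\big]\,ds
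=\int_0^\infty\la\varphi(s,\cdot),\eta_\ell(s)\ra\,ds.\label{arr}
\end{align}
For $\ell=1$, the last equality holds because an empty queue has age $0$ and
$\Pd(1,S_1)(1-S_1)=1-S_1^d$.

By \eqref{distinct}, arrivals and departures occur one at a time. The
indicator of $\{X\ge\ell\}$ rises at arrivals that find length $\ell-1$ and
falls at departures from length exactly $\ell$. Taking expectations and using
\eqref{dep} and \eqref{arr} gives \eqref{balance}. Likewise, one job starts to
be counted on each of the following occasions, and on no others: at time $0$
if $x\ge\ell$, with age $a$; at a departure from length at least $\ell+1$,
with age $0$; and at an arrival time $t_k$ with $X(t_k-)=\ell-1$, with age
$A(t_k-)$. By \eqref{dep} for $\ell+1$ and \eqref{arr},
\[
\Lambda(ds,dy)=\delta_0(ds)\,\nu_\ell(0)(dy)
+dD_{\ell+1}(s)\,\delta_0(dy)+ds\,\eta_\ell(s)(dy).
\]
Substituting this into \eqref{rep} gives \eqref{hydro}.
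\end{proof}

\section{State Dynamics}\label{sec:dyn}

We now build the $N$-server network so that each of its queues is of the type
studied in Section \ref{sec:single}. We fix $N$ and mostly omit it from the
notation.

Given the initial lengths and ages $(x^i,a^i)$ and the arrival times
$(\gamma_j)$, take independent inputs $\widehat Y^i$ with laws $Q_{x^i,a^i}$,
$1\le i\le N$. Merge their offers, in order of time, into one list
$(\sigma_m,I_m,U_m)_{m\ge1}$ of times, queue indices and marks. Then
$(\sigma_m)$ is a Poisson process of rate $\lambda dN$. The pairs $(I_m,U_m)$
are i.i.d.\ uniform on $\{1,\dots,N\}\times[0,d]$, and independent of the
initial state, the arrival times and the service times.

Server $i$ takes its successive service times from $\widehat Y^i$. The job
arriving at $\gamma_j$ computes the thresholds
\[
q_i\doteq\Pd\big(\Sbar_\ell(\gamma_j-),\Sbar_{\ell+1}(\gamma_j-)\big),
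\quad\text{where }\ell=X^{(N),i}(\gamma_j-).
\]
It instantly reads the unread entries of the list, in order, until it meets a
\emph{success}, that is, an entry with $U_m\le q_{I_m}$. It then joins queue
$I_m$. Let $B_m$ be the number of successes among the first $m$ entries. Entry
$m$ is read at time
\[
\theta_m\doteq\gamma_{1+B_{m-1}} .
\]
Let $Y^i$ be obtained from $\widehat Y^i$ by replacing each of its offer times
$\sigma_m$ with $\theta_m$.

\begin{proposition}\label{prop:net}
The network just constructed has the law of the SQ($d$) network, and $B_m$ is
a sum of $m$ independent Bernoulli$(1/d)$ variables. Almost surely, each $Y^i$
lies in $\bW$, and $(X^{(N),i},A^{(N),i})$ is the queue driven by
$(Y^i,\Sbar)$.
\end{proposition}

\begin{proof}
Write $s_\ell=\Sbar_\ell(\gamma_j-)$. The SQ($d$) rule selects a queue of
length $\ell$ with probability $s_\ell^d-s_{\ell+1}^d$, and treats the
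$N(s_\ell-s_{\ell+1})$ such queues alike. It therefore selects queue $i$ with
probability $q_i/N$. In particular, $\sum_iq_i=N$ in every state.

Condition on the initial state, the arrival times, the service times and the
first $m-1$ pairs in the list. This determines the thresholds applied to entry
$m$, which is a success with $I_m=i$ with probability $q_i/(Nd)$. Its success
probability is thus always $1/d$, which proves the claim about $B_m$. It also
follows that, given the past, an arriving job joins queue $i$ with probability
$\sum_{n\ge0}(1-1/d)^nq_i/(Nd)=q_i/N$, as required.

Attaching service times to servers instead of jobs does not change the law.
Indeed, a service time has no effect before its job enters service. Under
either convention, a job entering service after time $0$ thus receives an
unused sample from $G$, independent of the initial state, the arrival times,
the routing variables and the samples used earlier.

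Finally, $B_m\to\infty$ almost surely, so $\theta_m\uparrow\infty$ and
$Y^i\in\bW$. Queue $i$ gains a job exactly when one of its entries is read and
is a success, and this is rule \eqref{accept} for $(Y^i,\Sbar)$.
\end{proof}

\section{Proof of Convergence Results}\label{sec:conv}

\subsection{Convergence of the Inputs}

Realize the networks of Section \ref{sec:dyn} for all $N$ on one probability
space, and let $Q^{(N)}\doteq\frac1N\sum_{i=1}^N\delta_{Y^i}$.

\begin{lemma}\label{lem:input}
Every subsequence has a further subsequence along which, almost surely,
$Q^{(N)}\to Q$ weakly.
\end{lemma}

\begin{proof}
On a separable metric space, weak convergence is determined by countably many
bounded Lipschitz functions. By a diagonal argument, it suffices to show that
$\la F,Q^{(N)}\ra\to\la F,Q\ra$ in probability for each bounded
$\rho$-Lipschitz $F$.

First consider the inputs $\widehat Y^i$. By Assumption \ref{as:I}(b), the
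empirical law $\mu^{(N)}$ of the pairs $(x^i,a^i)$ converges weakly in
probability to $\mu$ on each set $\{x=\ell\}$. Since $\mu$ has total mass one,
it converges on the whole space. The map $(x,a)\mapsto Q_{x,a}$ is weakly
continuous, because the tail $\Gb(y\vee a)/\Gb(a)$ of $G_a$ is continuous in
$a\in[0,L)$. Given the initial state, $\frac1N\sum_iF(\widehat Y^i)$ has mean
$\int\la F,Q_{x,a}\ra\,d\mu^{(N)}$ and variance at most $\sup F^2/N$. It
therefore converges in probability to $\la F,Q\ra$.

It remains to show that $\frac1N\sum_i\rho(Y^i,\widehat Y^i)\to0$ in
probability. Let $c>0$ and $m=\lceil cN\rceil$. By the law of large numbers,
$\sigma_m\to c/(\lambda d)$ and $B_{m-1}/N\to c/d$ in probability. Since
$\theta_m\le t$ if and only if $E^{(N)}(t)>B_{m-1}$, Assumption \ref{as:E}
gives $\theta_m\to c/(\lambda d)$ in probability as well. Both sequences are
nonnegative and nondecreasing in $m$, so letting $c$ range over a fine finite
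grid shows that, for every $T$,
\[
\max\{|\theta_m-\sigma_m|:\sigma_m\le T\}\to0\quad\text{in probability.}
\]
Let $t^i_k$ and $\hat t^i_k$ be the $k$th offer times of $Y^i$ and
$\widehat Y^i$. Separating the queues with $\hat t^i_k>T$ from the others, we
obtain
\[
\limsup_N\,\EE\Big[\frac1N\sum_{i=1}^N1\wedge|t^i_k-\hat t^i_k|\Big]
\le Q\{t_k>T\}.
\]
The right side tends to $0$ as $T\to\infty$. As $Y^i$ and $\widehat Y^i$
differ only in their offer times, the claim follows from the definition of
$\rho$.
\end{proof}

\subsection{Proofs of the Convergence Theorem and Propagation of Chaos}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By Proposition \ref{prop:exist} and Theorem \ref{thm:uniq}, the path $\nu$ in
\eqref{defnu} is the unique solution. For convergence in probability, it
suffices to prove almost sure convergence along any subsequence $(N_n)$
provided by Lemma \ref{lem:input}.

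Fix an outcome for which $Q^{(N_n)}\to Q$ and the last assertion of
Proposition \ref{prop:net} holds for every $N$. Write $Q^n$, $S^n$ and $\nu^n$
for the values of $Q^{(N)}$, $\Sbar$ and $\nb$ at this outcome and $N=N_n$.
These objects are now deterministic. Skorokhod's theorem provides, on an
auxiliary probability space with measure $\PP'$, inputs $W^n\sim Q^n$ and
$W\sim Q$ with $W^n\to W$ almost surely. By Proposition \ref{prop:net}, the
queue $(X^n,A^n)$ driven by $(W^n,S^n)$ is distributed as a uniformly chosen
queue in the fixed realization of the network. That is,
\[
\PP'\{X^n(t)\ge\ell,\ A^n(t)\in\cdot\}=\nu^n_\ell(t),\qquad
\PP'\{X^n(t)\ge\ell\}=S^n_\ell(t).
\]
The queue driven by $(W,S)$ satisfies the same identities with $\nu$ and $S$.

Let $\epsilon(t)\doteq\limsup_n\|S^n-S\|_t$ and fix $T$. Along some
subsequence there are times $s_n\to t$ in $[0,T]$ with
$\sup_\ell|S^n_\ell(s_n)-S_\ell(s_n)|\to\epsilon(T)$. By continuity of $S$, we
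may replace $S_\ell(s_n)$ here with $S_\ell(t)$. Passing to a subsequence does
not increase $\epsilon$, so \eqref{stab2} gives
\[
\epsilon(T)\le2\lambda d^2\int_0^T\epsilon(s)\,ds .
\]
As $T$ is arbitrary and $\epsilon\le1$, Gronwall's inequality shows that
$\epsilon\equiv0$. By \eqref{stab} and bounded convergence, it follows that
$\nu^n(s_n)\to\nu(t)$ in $\bS$ whenever $s_n\to t$, and the same holds along
subsequences. Since $\nu$ is continuous, $\nu^n\to\nu$ uniformly on compact
intervals.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chaos}]
The dynamics are symmetric in the queue indices, so the lengths at time $t$
are exchangeable. Expand $\EE\prod_{m=1}^k\Sbar_{\ell_m}(t)$ as an average
over $k$-tuples of indices. Each tuple of distinct indices contributes the
probability in the statement, and the other tuples form a fraction of at most
$k^2/N$. By Theorem \ref{thm:conv} and bounded convergence, the expectation
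tends to $\prod_{m=1}^kS_{\ell_m}(t)$.
\end{proof}

\end{document}
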